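\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\Pr{\operatorname{\mathbb P}}
\renewcommand\Re{\operatorname{Re}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sech}{sech}
\newcommand\eps{\varepsilon}
\newcommand\gf{\varphi}
\newcommand\gl{\lambda}
\newcommand\gth{\vartheta}
\newcommand\dd{\,\mathrm d}
\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cL{\mathcal L}
\newcommand\cN{\mathcal N}
\newcommand\cS{\mathcal S}
\newcommand\tPi{\widetilde\Pi}
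\newcommand\ind{\mathbf 1}

\title{Much ado about white noise: coarsening in\\
two-type annihilating branching random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Red and blue balls reproduce as branching random walks on $\Z^d$, and balls of
opposite colour cancel in pairs when they share a site. Ahlberg, Griffiths and
Janson showed that, from a fair random colouring, no site ever settles on a
colour. We determine what happens instead. For bounded branching rules in any
dimension, we couple the normalised process with the heat equation started from
white noise, with a polynomially small relative error at all large times. For
the nearest-neighbour rule we then prove that a site changes colour of order
$\sqrt t$ times by time $t$, with an explicit limit law, although only of order
$\log t$ changes are visible at integer times. A site keeps its colour until
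time $t$ with probability $t^{-\theta_d+o(1)}$, where $\theta_2=3/16$. We also
show that from a biased colouring the minority has density
$\exp(-\Theta(t^{d/2}))$, and that from finitely many balls the two territories
are described by the sign of a random analytic function.
\end{abstract}

\section{Introduction}

Put one ball in an urn at every site of $\Z^d$, and paint the balls
independently, red with probability $p$ and blue with probability $1-p$. At rate
one, each ball drops a new ball of its own colour into each of the $2d$ adjacent
urns. A red and a blue ball that find themselves in the same urn are both
removed, so every non-empty urn has a colour.

On a finite connected graph one colour eventually takes over, by a theorem of
Ahlberg, Griffiths, Janson and Morris~\cite{AGJM}. On $\Z^d$, Ahlberg, Griffiths
and Janson~\cite{AGJ} proved that every urn ends up with the majority colour if
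$p\ne1/2$, and that every urn keeps changing colour if $p=1/2$. This leaves open
what the balanced system looks like. They asked how large its monochromatic
regions are, how often a site changes colour, and how many balls an urn holds,
and pointed out that it was not even known whether the density of empty urns
tends to zero. Our main result shows that the balanced system follows a single
solution of the heat equation, with white noise as initial data, on all large
scales at once. From this, and from the representation behind it, we answer
Problems 1--4 of~\cite[Section~8]{AGJ}. We also describe the macroscopic
interface asked for in their Problem~9.

The two-type annihilating system without branching was analysed by Bramson and
Lebowitz~\cite{BL91,BL01}. They found the heat equation with white noise data as
its scaling limit for $d<4$, which is the range in which the two types
segregate. With branching, as we shall see, there is no critical dimension. The
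probability that this Gaussian solution keeps its sign at a point was studied by
Dembo and Mukherjee~\cite{DM}. Its exponent in the plane was found by Poplavskyi
and Schehr~\cite{PS} and, independently and with a rigorous proof, by
FitzGerald, Tribe and Zaboronski~\cite{FTZ}.

For finite initial configurations the closest work is that of Ahlberg, Angel and
Kolesnik~\cite{AAK}. They proved that two annihilating branching Brownian motions
on the line can coexist, and that the interface then has a random limiting
speed. They remark that their method gives coexistence on $\Z$ too. Our
treatment of finite configurations on $\Z^d$ shares with theirs the use of
additive martingales, and follows the analytic method of Biggins~\cite{Big}.

\subsection{Model and results}

We use the general model of~\cite{AGJ}. Let $Z_x(t)$ be the number of red balls
minus the number of blue balls at $x$ at time $t$, and let $\zeta=Z(0)$. Let
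$\gf$ be a random finite non-negative configuration on $\Z^d$, with law $\Phi$,
and write $\|\gf\|=\sum_x|\gf(x)|$. Each ball \emph{nucleates} at rate one: a
ball at $y$ draws a fresh copy of $\gf$, adds $\gf(x)$ balls of its own colour at
$y+x$ for every $x$, and stays where it is. Put
\[
\mu(x)=\E\gf(x),\qquad \gl=\sum_x\mu(x),\qquad v=\sum_x\mu(x)\,x,\qquad
\Gamma=\sum_x\mu(x)\,xx^{\mathsf T}.
\]
We always assume that these sums converge absolutely, that
$\E\|\gf\|^2<\infty$, and that $\Phi$ is \emph{irreducible}, meaning that the
support of $\mu$ generates $\Z^d$. We call $\Phi$ \emph{bounded} if $\gf$ takes
finitely many values, and \emph{centred} if $v=0$. The nearest-neighbour rule is
both, with $\gl=2d$ and $\Gamma=2I$. Unless stated otherwise, the $\zeta_x$ are
independent and equal to $1$ with probability $p$ and to $-1$ otherwise.

Let $g_t$ be the normal density on $\R^d$ with mean $tv$ and covariance
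$t\Gamma$. Given a white noise $W$ on $\R^d$, the corresponding solution of the
heat equation is the smooth Gaussian field
\[
u(t,x)=\int_{\R^d}g_t(x-y)\,W(\mathrm dy),\qquad t>0.
\]
For $p=1/2$, annihilation leaves its mark on the limit only through the constant
\begin{equation}\label{sigma}
\sigma^2=1+\E\|\gf\|^2\int_0^\infty e^{-2\gl s}\E|Z_0(s)|\dd s ,
\end{equation}
which is finite since $\E|Z_0(s)|\le e^{\gl s}$. By a \emph{difference of order
$k\ge0$} we mean a product of $k$ operators of the form
$f\mapsto f(\cdot+z)-f$ with $z\in\Z^d$, acting on the space variable. We write
$\|\cdot\|_q$ for the $L^q$ norm of a random variable, and fix
\[
\delta=1/40 .
\]

\begin{thm}\label{Tmain}
Let $d\ge1$, let $\Phi$ be bounded and let $p=1/2$. The process can be coupled
with a white noise $W$ so that the following holds. For every difference $D$ of
order $k\ge0$ and every $q<\infty$ there is a constant $C$ such that, for all
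$T\ge1$,
\[
\Bigl\|\sup_{T\le t\le2T}\ \max_{|x|\le T}\,
\bigl|e^{-\gl t}DZ_x(t)-\sigma Du(t,x)\bigr|\Bigr\|_q
\le C\,T^{-d/4-k/2-\delta}.
\]
\end{thm}

Since $Du(t,x)$ is of order $t^{-d/4-k/2}$, the relative error is
$O(t^{-\delta})$. In particular, the colouring at time $t$, viewed on the scale
$\sqrt t$, converges in law to the sign of the stationary Gaussian field with
correlation $\exp(-x^{\mathsf T}\Gamma^{-1}x/4)$. For the content of a single
urn, which is the subject of Problem~4 of~\cite{AGJ}, boundedness is not needed.

\begin{thm}\label{Tclt}
Let $p=1/2$. Then $t^{d/4}e^{-\gl t}Z_0(t)$ converges in law to a centred normal
variable with variance $\sigma^2\det(4\pi\Gamma)^{-1/2}$. In particular,
$\Pr(Z_0(t)=0)\to0$ and $\Pr(Z_0(t)>0)\to1/2$.
\end{thm}

Problem~3 asks at what rate a site changes colour. The answer depends on how
closely one watches. Let $N(t)$ be the number of sign changes of $Z_0$ during
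$[0,t]$, and let $N^*(t)$ be the number of sign changes in the sequence
$Z_0(0),Z_0(1),\dots,Z_0(\lfloor t\rfloor)$. In both cases zeros are ignored.
Put
\[
X(s)=u(s,0),\qquad G(s)=\sum_{i=1}^d|\partial_iu(s,0)| .
\]

\begin{thm}\label{Tchanges}
Consider the nearest-neighbour rule on $\Z^d$ with $p=1/2$. As $t\to\infty$:
\begin{enumerate}[\upshape(i)]
\item $N^*(t)/\log t\to\pi^{-1}\sqrt{d/8}$ almost surely.
\item $N(t)/\sqrt t$ converges in law to
\[
\cN=\sum_{s\in(0,1]\,:\,X(s)=0}E_s\,\frac{G(s)}{|X'(s)|},
\]
where, given $u$, the $E_s$ are independent exponential variables of mean one.
The variable $\cN$ is almost surely positive and has mean $d/\pi$.
\end{enumerate}
\end{thm}

Thus the origin is crossed by an interface a logarithmic number of times, and a
crossing at time $t$ makes the urn flicker of order $\sqrt t$ times. The
flickering is invisible in the scaling limit, and needs a separate argument.

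We turn to the lifetime of a colour and the size of its territory. For centred
$\Phi$, the process $\widetilde X(r)=X(e^r)/\|X(e^r)\|_2$ is stationary, with
correlation $\sech(r/2)^{d/2}$. By~\cite[Lemma~1.1 and Remark~1.2]{DM} there is a
constant $\theta_d\in(0,\infty)$ such that, whenever $\eps_R\to0$,
\begin{equation}\label{DM}
\Pr\bigl(\widetilde X>\eps_R\text{ on }[0,R]\bigr)=e^{-\theta_dR+o(R)}
\qquad\text{as }R\to\infty .
\end{equation}
Moreover, $\theta_2=3/16$ by~\cite{FTZ}. For $d=1$, call a non-empty site an
\emph{interface} if the next non-empty site to its right has the other colour.

\begin{thm}\label{Tgeom}
Let $\Phi$ be bounded and let $p=1/2$.
\begin{enumerate}[\upshape(i)]
\item If $\Phi$ is centred, then the origin is red throughout $[0,t]$ with
probability $t^{-\theta_d+o(1)}$. In the plane this is $t^{-3/16+o(1)}$.
\item If $d=1$, then the point process of interfaces at time $t$, scaled by
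$t^{-1/2}$, converges in law to the zero set of the centred stationary Gaussian
process with correlation $e^{-x^2/(4\Gamma)}$. Furthermore,
\[
\Pr(0\text{ is an interface at time }t)\sim\frac1{\pi\sqrt{2\Gamma t}} .
\]
\end{enumerate}
\end{thm}

For the nearest-neighbour rule on $\Z$, the mean distance between interfaces is
therefore asymptotic to $2\pi\sqrt t$, which answers Problem~1. The next theorem
answers Problem~2.

\begin{thm}\label{Tminor}
Let $\Phi$ be bounded and let $1/2<p<1$. There are positive constants $c=c(\Phi)$
and $C=C(\Phi,p)$ such that, for all large $t$,
\[
\exp\bigl(-Ct^{d/2}\bigr)\le\Pr(Z_0(t)<0)\le\Pr(Z_0(t)\le0)
\le\exp\bigl(-c(2p-1)^2t^{d/2}\bigr).
\]
\end{thm}

Finally we start from finitely many balls. Let $P_t$ be the law at time $t$ of
the random walk from $0$ that jumps by $x$ at rate $\mu(x)$. A single ball at the
origin thus gives rise to $e^{\gl t}P_t(x)$ balls at $x$ on average. Define
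\[
\Lambda(z)=\sum_x\mu(x)e^{z\cdot x},\qquad
\cS=\Bigl\{y\in\R^d:\sup_{\gth\in\R^d}\bigl(\gth\cdot y-\Lambda(\gth)\bigr)<0\Bigr\}.
\]
The convex set $\cS$ is the interior of the classical asymptotic shape of the
one-colour process.

\begin{thm}\label{Tfinite}
Let $\Phi$ be bounded and centred, and let $\zeta\ne0$ be a finite configuration.
\begin{enumerate}[\upshape(i)]
\item Almost surely there is a real-analytic function $F$ on $\cS$, with
$F(0)\ne0$, such that for every compact $K\subset\cS$,
\[
\max_{x\in tK\cap\Z^d}\,
\biggl|\frac{Z_x(t)}{e^{\gl t}P_t(x)}-F(x/t)\biggr|\to0
\qquad\text{as }t\to\infty .
\]
\item If $\zeta$ consists of a red ball at $x_1$ and a blue ball at $x_2\ne x_1$,
and $\mu(x_1-x_2)=\mu(x_2-x_1)=0$, then $F$ takes both signs with positive
probability.
\end{enumerate}
\end{thm}

So the limiting territories are $\{F>0\}$ and $\{F<0\}$, and they are separated
by an analytic set of volume zero. Under the nearest-neighbour rule, two balls of
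opposite colours lead to coexistence with positive probability if and only if
they are not neighbours. (If they are, the first nucleation removes one colour.)

\begin{remark}
The value of $\delta$ is not meant to be sharp. All our arguments use that there
are two colours and that they obey the same branching rule; see
Section~\ref{Sopen}.
\end{remark}

\subsection{Outline of the proofs and of the paper}

In~\cite{AGJ} the process is written as the difference of two one-colour
processes, which are studied by martingales and Fourier analysis. Their
dependence is hard to control, and at $p=1/2$ their leading terms cancel. We keep
both tools, but apply them directly to a stochastic equation for $Z$
(Section~\ref{Seq}). Its drift is linear, and its noise at time $s$ has relative
size about $e^{-\gl s/2}$. Only early noise matters, so we may add all the noise
ever produced at $y$ to $\zeta_y$. This gives an \emph{effective initial
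configuration} $\xi$ whose entries are uncorrelated and nearly local. In
Section~\ref{Sgauss} we couple block sums of $\xi$ with white noise, and prove
Theorems~\ref{Tmain} and~\ref{Tclt}.

In Section~\ref{Schanges} we study the origin near a zero of $X$. At such a time
$t$ it receives red and blue balls at exponentially large rates, whose relative
difference is of order $t^{-1/2}$. Its content therefore behaves as a weakly
biased random walk, and this yields Theorem~\ref{Tchanges}. Theorems~\ref{Tgeom},
\ref{Tminor} and~\ref{Tfinite} are proved in Sections~\ref{Sgeom}, \ref{Sminor}
and~\ref{Sfinite}. Section~\ref{Sopen} lists some open problems.

Throughout, $c$ and $C$ are positive constants that may change from line to line.
They may depend on $\Phi$ and on fixed parameters such as $q$ and $D$.

\section{A stochastic equation for the urns}\label{Seq}

\subsection{Construction and monotonicity}

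We drive the process by Poisson random measures, as is standard for spatial birth
and death processes; see e.g.~\cite{GK}. Let $\Pi_y$, $y\in\Z^d$, be Poisson
processes of triples $(s,n,\gf)$ with $s>0$ and $n\in\Z\setminus\{0\}$,
independent of each other and of $\zeta$. Their intensity $\nu$ is the product of
Lebesgue measure, counting measure and $\Phi$. Write $\tPi_y=\Pi_y-\nu$, and let
$(\cF_t)$ be the usual filtration generated by $\zeta$ and the points up to time
$t$. We call the pair $(y,n)$ a \emph{clock}. It serves the $n$th red ball at $y$
if $n>0$, and the $|n|$th blue ball if $n<0$. Accordingly, let
$\iota(z,n)=\ind\{1\le n\le z\}-\ind\{z\le n\le-1\}$. This is non-decreasing in
$z\in\Z$, and
\begin{equation}\label{iota}
\sum_n\iota(z,n)=z,\qquad \sum_n|\iota(z,n)-\iota(z',n)|=|z-z'|,
\end{equation}
where each term of the second sum is $0$ or $1$. Consider, for bounded $\zeta$,
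the equation
\begin{equation}\label{sde}
Z_x(t)=\zeta_x+\sum_y\int_{(0,t]}\iota(Z_y(s-),n)\,\gf(x-y)\dd\Pi_y .
\end{equation}
For a set $\cC$ of clocks, we denote by $Z^\cC$ the solution when all other
clocks are deleted.

Insert two adapted processes $Z$ and $Z'$ in the right-hand side of~\eqref{sde}.
By~\eqref{iota}, the expected supremum over $[0,t]$ of the resulting difference
at $x$ is at most $\int_0^t\sum_y\mu(x-y)\E|Z_y(s)-Z'_y(s)|\dd s$. Hence Picard
iteration and Gronwall's inequality give a unique solution with
$\sup_x\E\sup_{s\le t}|Z^\cC_x(s)|<\infty$ for all $t$, and
\begin{equation}\label{first}
\E\bigl[|Z^\cC_x(t)|\bigm|\zeta\bigr]\le e^{\gl t}(P_t*|\zeta|)(x).
\end{equation}
They also show that $\E\sup_{s\le t}|Z_x^\cC(s)-Z_x(s)|\to0$ as $\cC$ increases
to the set of all clocks, and that the same convergence holds when $\zeta$ is
restricted to growing boxes. For finite $\zeta$ the solution is the Markov chain
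of the introduction. In general it therefore has the law of the process
in~\cite{AGJ}, which is defined there as the limit of these chains.

If $\cC$ is finite, then the points can be processed one at a time. Each acts on
configurations by an order-preserving map, which lies above the identity if $n>0$
and below it if $n<0$. Passing to the limit, we see that $Z^\cC$ is
non-decreasing in $\zeta$ for every $\cC$, and that $0\le Z^\cC\le Z$ if
$\zeta\ge0$.

Call an event \emph{increasing} if its indicator is a limit in probability of
indicators that are non-decreasing in $\zeta$ and in the points with $n>0$, and
non-increasing in the points with $n<0$. By the above, the event that
$Z_x\ge m$ throughout a bounded time interval is increasing. Finite intersections
of increasing events are increasing. By the Harris--FKG inequality for product
measures and Poisson processes~\cite[Theorem~20.4]{LP},
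\begin{equation}\label{fkg}
\Pr(A\cap A')\ge\Pr(A)\Pr(A')\qquad\text{for increasing events }A,A'.
\end{equation}

\subsection{Moment estimates}

Let $U(t)=e^{-\gl t}Z(t)$ and $\cL f=\mu*f-\gl f$, so that
$\partial_tP_t=\cL P_t$. For a deterministic function $h$ define the martingale
\[
I_t(h)=\sum_y\int_{(0,t]}e^{-\gl s}\,\iota(Z_y(s-),n)\,h(y,s,\gf)\dd\tPi_y .
\]
By~\eqref{iota}, the compensator in~\eqref{sde} is
$\int_0^t(\mu*Z(s))(x)\dd s$. Integration by parts therefore gives, for
$0\le r\le t$,
\begin{align}
U_x(t)&=U_x(r)+\int_r^t\cL U_x(s)\dd s+I_t\bigl(\ind_{s>r}\,\gf(x-y)\bigr),
\label{diff}\\
U_x(t)&=(P_{t-r}*U(r))(x)+I_t\bigl(\ind_{s>r}\,(\gf*P_{t-s})(x-y)\bigr).
\label{duh}
\end{align}
We shall use the isometry
\begin{equation}\label{iso}
\E I_t(h)^2=\sum_y\int_0^te^{-2\gl s}\,\E|Z_y(s)|\,\E h(y,s,\gf)^2\dd s,
\end{equation}
and Kunita's inequality~\cite[Theorem~4.4.23]{App}: for predictable $H_y$ and
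$q\ge2$,
\begin{equation}\label{kun}
\Bigl\|\sup_t\Bigl|\sum_y\int_{(0,t]}H_y\dd\tPi_y\Bigr|\Bigr\|_q
\le C\Bigl\|\sum_y\int H_y^2\dd\nu\Bigr\|_{q/2}^{1/2}
+C\Bigl(\E\sum_y\int|H_y|^q\dd\nu\Bigr)^{1/q}.
\end{equation}

\begin{lemma}\label{Lmom}
Let $\Phi$ be bounded, let $|\zeta_x|\le1$ for all $x$, and let $q\ge2$. Then
$\|Z^\cC_x(t)\|_q\le Ce^{\gl t}$ for all $\cC$, $x$ and $t$. Moreover,
\begin{equation}\label{Ih}
\Bigl\|\sup_t|I_t(h)|\Bigr\|_q
\le C\sup_{s,\gf}\,e^{-\gl s/4}\|h(\cdot,s,\gf)\|_{\ell^2},
\end{equation}
where $\gf$ ranges over the support of $\Phi$.
\end{lemma}

\begin{proof}
For the first claim we may take $q$ to be an integer. By monotonicity and the
symmetry between the colours, we may also take $\zeta\equiv1$ and use all clocks.
Then $Z_x(t)$ is distributed as a sum over $z$ of independent variables
$Y_{z,x}$, counting the balls at $x$ in the family of the ball at $z$. The size
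$n_t$ of one family is a Markov branching process, and
$\frac{\mathrm d}{\mathrm dt}\E n_t^q\le q\gl\E n_t^q+C\E n_t^{q-1}$. Since
$\E n_t=e^{\gl t}$, induction gives
\begin{equation}\label{family}
\|n_t\|_q\le Ce^{\gl t}.
\end{equation}
By translation invariance, $\sum_z\E Y_{z,x}=e^{\gl t}$ and
$\sum_z\E Y_{z,x}^q\le\E n_t^q$. Rosenthal's inequality for non-negative
variables now proves the first claim.

Let $H(s)=\max_\gf\|h(\cdot,s,\gf)\|_{\ell^2}$. By Minkowski's inequality and the
first claim, the two terms in~\eqref{kun} are at most
$C(\int e^{-\gl s}H(s)^2\dd s)^{1/2}$ and
$C(\int e^{-(q-1)\gl s}H(s)^q\dd s)^{1/q}$. This gives~\eqref{Ih}.
\end{proof}

\subsection{The effective initial configuration}

From here until the end of Section~\ref{Sgeom} we take $p=1/2$. Define
\[
\xi_y=\zeta_y+\int_{(0,\infty)}e^{-\gl s}\,\iota(Z_y(s-),n)\,\|\gf\|\dd\tPi_y .
\]
Integrals with respect to different $\tPi_y$ are orthogonal to each other and to
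$\zeta$. So the $\xi_y$ are centred and uncorrelated, and by~\eqref{iso} their
variance is the constant $\sigma^2$ of~\eqref{sigma}. For bounded $\Phi$,
Khintchine's inequality and~\eqref{Ih} give
\begin{equation}\label{xiq}
\Bigl\|\sum_ya_y\xi_y\Bigr\|_q\le C\|a\|_{\ell^2}.
\end{equation}

For a cube $Q\subset\Z^d$, let $Z^Q$ be the process that uses only the clocks at
sites of $Q$. For $y\in Q$, define $\xi_y^Q$ as $\xi_y$ but with $Z^Q$ in place
of $Z$, and put
\[
S_Q=\sum_{y\in Q}\xi_y^Q .
\]
The variable $S_Q$ is centred, has variance at least $|Q|$, and is a function of
$(\zeta_y,\Pi_y)_{y\in Q}$. In particular, disjoint cubes give independent sums.

\begin{lemma}\label{Lloc}
Partition $\Z^d$ into cubes. Let $Q(y)$ be the cube containing $y$, and let $r_y$
be the distance from $y$ to $\Z^d\setminus Q(y)$. For $q=2$ there is a bounded
function $\eps(r)$, tending to $0$ as $r\to\infty$ and not depending on the
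partition, such that
\[
\Bigl\|\sum_ya_y\bigl(\xi_y-\xi_y^{Q(y)}\bigr)\Bigr\|_q^2\le\sum_ya_y^2\,\eps(r_y).
\]
If $\Phi$ is bounded, then this holds for every $q\ge2$ with $\eps(r)=Ce^{-cr}$.
\end{lemma}

\begin{proof}
Fix $Q$. Let $m_x(t)=\E|Z_x(t)-Z_x^Q(t)|$ for $x\in Q$, and $m_x(t)=e^{\gl t}$
for $x\notin Q$. By~\eqref{iota} and~\eqref{first},
\[
m_x(t)\le\int_0^t\sum_y\mu(x-y)\,m_y(s)\dd s,\qquad x\in Q .
\]
The corresponding equality is solved by $e^{\gl t}$ times the probability that
the reversed random walk from $x$ has left $Q$ by time $t$. Let $\pi(r,t)$ be the
probability that the walk has reached distance $r$ from its start by time $t$. By
Gronwall's inequality, $\Delta_y(t):=|Z_y(t)-Z_y^{Q(y)}(t)|$ satisfies
\[
\E\Delta_y(t)\le e^{\gl t}\pi(r_y,t).
\]
The isometry now gives the first claim, with
$\eps(r)=\E\|\gf\|^2\int_0^\infty e^{-\gl s}\pi(r,s)\dd s$.

For bounded $\Phi$ the walk has bounded steps, so
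$\pi(r,s)\le\min(1,e^{Cs-cr})$. Interpolating between the last display and
Lemma~\ref{Lmom} gives
$\|\Delta_y(s)\|_{q/2}\le Ce^{\gl s}\pi(r_y,s)^{1/(q-1)}$. Therefore
\[
\int_0^\infty e^{-2\gl s}\|\Delta_y(s)\|_{q/2}\dd s
+\int_0^\infty e^{-q\gl s}\E\Delta_y(s)\dd s\le Ce^{-cr_y}.
\]
The second claim follows from~\eqref{kun}, \eqref{iota} and the inequality
$\|\cdot\|_{\ell^q}\le\|\cdot\|_{\ell^2}$.
\end{proof}

\section{Approximation by white noise}\label{Sgauss}

\subsection{Fourier estimates}

For $w\in[-\pi,\pi]^d$ we have $\widehat P_t(w)=e^{t(\widehat\mu(w)-\gl)}$.
Irreducibility gives
$\gl-\Re\widehat\mu(w)=\sum_x\mu(x)(1-\cos w\cdot x)\ge c|w|^2$, and so
$|\widehat P_t(w)|\le e^{-ct|w|^2}$. A difference $D$ of order $k$ has a symbol of
size $O(|w|^k)$. By Fourier inversion and Parseval's formula,
\begin{equation}\label{kernel}
\sup_xP_t(x)\le C(1+t)^{-d/2},\qquad \|DP_t\|_{\ell^2}\le C(1+t)^{-d/4-k/2}.
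\end{equation}
For a fixed $\gf$ we have $|\widehat\gf(w)-\|\gf\||\le C_\gf|w|$, and also
$|1-\widehat P_s(w)|\le Cs|w|$. In the same way we obtain, for $t\ge1$ and
$s\le t/2$,
\begin{equation}\label{shift}
\bigl\|D(\gf*P_{t-s}-\|\gf\|P_t)\bigr\|_{\ell^2}
\le C_\gf(1+s)\,t^{-d/4-(k+1)/2}.
\end{equation}
By~\eqref{duh} with $r=0$,
\begin{equation}\label{lin}
DU_x(t)-(DP_t*\xi)(x)=I_\infty(h),\qquad
h=D\bigl(\ind_{s\le t}\,\gf*P_{t-s}-\|\gf\|P_t\bigr)(x-y).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Tclt}]
Take $k=0$ and $x=0$ in~\eqref{lin}. Treating $s\le t/2$ and $s>t/2$ separately,
we get from~\eqref{kernel} that
$t^{d/2}\|h(\cdot,s,\gf)\|_{\ell^2}^2\le C\|\gf\|^2(1+s)^{d/2}$. For fixed $s$ and
$\gf$ the left-hand side tends to $0$, by~\eqref{shift}. So~\eqref{iso},
\eqref{first} and dominated convergence show that
$U_0(t)=\sum_yP_t(-y)\xi_y+o(t^{-d/4})$ in $L^2$.

Tile $\Z^d$ by cubes of a fixed side $L$, and let $y_Q$ be the lowest corner of
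$Q$. Replacing $P_t(-y)$ by $P_t(-y_{Q(y)})$ changes the coefficients by
$o(t^{-d/4})$ in $\ell^2$, by~\eqref{kernel}. Hence Lemma~\ref{Lloc} gives
\[
\limsup_{t\to\infty}\,t^{d/2}\Bigl\|U_0(t)-\sum_QP_t(-y_Q)S_Q\Bigr\|_2^2
\le\frac C{|Q|}\sum_{y\in Q}\eps(r_y).
\]
As $L\to\infty$ the right-hand side tends to $0$, and by the same lemma
$\sigma_L^2:=\Var(S_Q)/|Q|\to\sigma^2$. The $S_Q$ are i.i.d., their coefficients
are uniformly $o(t^{-d/4})$, and Parseval's formula gives
$t^{d/2}\|P_t\|_{\ell^2}^2\to\det(4\pi\Gamma)^{-1/2}$. By Lindeberg's theorem,
$t^{d/4}\sum_QP_t(-y_Q)S_Q$ is asymptotically normal with variance
$\sigma_L^2\det(4\pi\Gamma)^{-1/2}$. Now let $L\to\infty$.
\end{proof}

In the rest of the paper $\Phi$ is bounded.

\begin{prop}\label{Plin}
For a difference $D$ of order $k$, and all $t\ge1$ and $x\in\Z^d$,
\[
\|DU_x(t)\|_q\le Ct^{-d/4-k/2},\qquad
\Bigl\|DU_x(t)-\sum_yDg_t(x-y)\,\xi_y\Bigr\|_q\le Ct^{-d/4-(k+1)/2}.
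\]
\end{prop}

\begin{proof}
The function $h$ in~\eqref{lin} obeys~\eqref{shift} for $s\le t/2$, and has
bounded $\ell^2$ norm for all $s$. So~\eqref{Ih} gives
$\|I_\infty(h)\|_q\le Ct^{-d/4-(k+1)/2}$. The first bound follows
from~\eqref{xiq} and~\eqref{kernel}.

For the second it suffices, by~\eqref{xiq}, to show that
$\|D(P_t-g_t)\|_{\ell^2}\le Ct^{-d/4-(k+1)/2}$. Taylor's formula gives
$\widehat\mu(w)-\gl=iw\cdot v-\frac12w^{\mathsf T}\Gamma w+O(|w|^3)$. Hence
$|\widehat P_t(w)-\widehat g_t(w)|\le Ct|w|^3e^{-ct|w|^2}$ on $[-\pi,\pi]^d$. By
Poisson summation, the Fourier series of the restriction of $g_t$ to $\Z^d$
differs from $\widehat g_t$ by $O(e^{-ct})$ on this set. Parseval's formula
completes the proof.
\end{proof}

\subsection{The coupling}

We couple the sums over slowly growing blocks one by one, in the tradition of
strong invariance principles for random fields~\cite{BM}. Write $d_2$ for the
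$L^2$ Wasserstein distance between laws.

\begin{lemma}\label{Lblock}
If $Q$ is a cube of side $L=2^j$, then
$d_2\bigl(S_Q/\sqrt{|Q|},\,N(0,\sigma^2)\bigr)\le CL^{-1/4}$.
\end{lemma}

\begin{proof}
Cut $Q$ into $n=(L/\ell)^d\ge\sqrt L$ cubes $Q'$ of side
$\ell=2^{\lfloor j/2\rfloor}$. The average of $e^{-cr_y}$ over a cube of side
$\ell$ is $O(1/\ell)$. Comparing each sum with the corresponding sum of the
$\xi_y$, we get from Lemma~\ref{Lloc} that
\[
\Bigl\|S_Q-\sum_{Q'}S_{Q'}\Bigr\|_2\le C\sqrt{|Q|/\ell},\qquad
|\sigma_\ell-\sigma|\le C\ell^{-1/2},
\]
where $\sigma_\ell^2=\Var(S_{Q'})/|Q'|\ge1$. The variables $S_{Q'}/\sqrt{|Q'|}$
are i.i.d.\ and centred. They have bounded fourth moments, by~\eqref{xiq} and
Lemma~\ref{Lloc}. By a theorem of Rio~\cite[Theorem~4.1]{Rio}, $n^{-1/2}$ times a
sum of $n$ such variables is within $d_2$-distance $Cn^{-1/2}$ of
$N(0,\sigma_\ell^2)$. The three errors add up to $O(L^{-1/4})$.
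\end{proof}

Tile $[-1,1)^d$ by unit cubes, and for $j\ge0$ tile
$[-16^{j+1},16^{j+1})^d\setminus[-16^j,16^j)^d$ by dyadic cubes of side $2^j$. We
use the same letter $Q$ for such a cube and for its set of lattice points. Its
side $L_Q$ satisfies
\begin{equation}\label{side}
c(1+|y|)^{1/4}\le L_Q\le C(1+|y|)^{1/4},\qquad y\in Q .
\end{equation}
By Lemma~\ref{Lblock} we can, on an extended probability space, find variables
$W_Q$ with law $N(0,|Q|)$ such that the pairs $(S_Q,W_Q)$ are independent and
\begin{equation}\label{couple}
\|S_Q-\sigma W_Q\|_2\le C|Q|^{1/2}L_Q^{-1/4},\qquad
\|S_Q-\sigma W_Q\|_q\le C|Q|^{1/2}.
\end{equation}
(The second bound holds for each of the two terms separately.) Finally, sample a
white noise $W$ conditionally on $W(Q)=W_Q$ for all $Q$.

\begin{proof}[Proof of Theorem~\ref{Tmain}]
We may assume $q\ge4$. We first show that, for $t\ge1$ and $|x|\le t$,
\begin{equation}\label{point}
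\|DU_x(t)-\sigma Du(t,x)\|_q\le Ct^{-d/4-k/2-1/32}.
\end{equation}
Put $f(y)=Dg_t(x-y)$, $A=t^{-(d+k)/2}$ and $\psi(y)=1+|x-tv-y|/\sqrt t$. Then
\[
|f|\le CA\psi^{-d-2},\qquad|\nabla f|\le CAt^{-1/2}\psi^{-d-2}.
\]
By~\eqref{side}, $L_Q\le Ct^{1/4}\psi(y)$ for $y\in Q$. It follows that $\psi$
varies by at most a bounded factor over each cube. Let $f_Q$ be the value of $f$
at the lowest corner of $Q$, and let $\bar f$ equal $f_Q$ on $Q$. Then
\begin{align*}
\sum_yf(y)\xi_y-\sigma Du(t,x)
&=\sum_y(f-\bar f)(y)\,\xi_y+\sigma\int(\bar f-f)\dd W\\
&\quad+\sum_y\bar f(y)\bigl(\xi_y-\xi_y^{Q(y)}\bigr)+\sum_Qf_Q(S_Q-\sigma W_Q).
\end{align*}
Since $|f-\bar f|\le CAt^{-1/4}\psi^{-d-1}$, the first two terms have $L^q$ norm
at most $CAt^{d/4-1/4}$; for the first we use~\eqref{xiq}. We apply
Lemma~\ref{Lloc} to the third term, and Rosenthal's inequality with~\eqref{couple}
to the fourth. Together they have norm at most
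\begin{equation}\label{ros}
C\Bigl(\sum_Qf_Q^2|Q|L_Q^{-1/2}\Bigr)^{1/2}
+C\Bigl(\sum_Q\bigl(f_Q^2|Q|\bigr)^{q/2}\Bigr)^{1/q}.
\end{equation}
By~\eqref{side}, and splitting the integral at $|y|=\sqrt t$, the first sum is at
most
\[
CA^2\int\psi(y)^{-2d-4}|y|^{-1/8}\dd y\le CA^2t^{d/2-1/16}.
\]
Furthermore, $\max_Qf_Q^2|Q|\le CA^2t^{d/4}$ and $\sum_Qf_Q^2|Q|\le CA^2t^{d/2}$.
So the second term of~\eqref{ros} is at most
$CAt^{d/8+d/(4q)}\le CAt^{d/4-1/16}$. As $At^{d/4}=t^{-d/4-k/2}$, these bounds and
Proposition~\ref{Plin} prove~\eqref{point}.

Next, $D\cL$ is a linear combination of differences of order $k+1$.
By~\eqref{diff}, Proposition~\ref{Plin} and~\eqref{Ih},
\[
\Bigl\|\sup_{t\le s\le t+1}|DU_x(s)-DU_x(t)|\Bigr\|_q
\le Ct^{-d/4-(k+1)/2}+Ce^{-\gl t/4}.
\]
The same bound holds for $Du$, since
$\|\partial_tDg_t\|_{L^2(\R^d)}\le Ct^{-d/4-(k+1)/2}$. Thus~\eqref{point} remains
true with a supremum over $[t,t+1]$ inside the norm. Taking a maximum over
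$O(T^{d+1})$ pairs of a site and a unit time interval costs a factor
$CT^{(d+1)/q}$. This proves the theorem when $(d+1)/q\le1/32-\delta$, and hence
for every $q$.
\end{proof}

\section{Counting the changes of colour}\label{Schanges}

In this section $\Phi$ is the nearest-neighbour rule. Then $\cL$ is the discrete
Laplacian $\Delta$, a linear combination of differences of order two, and
$\partial_tu=\sum_i\partial_i^2u$. The field $T^{d/4}u(Ts,\sqrt Tx)$ has the law
of $u$, and the suprema of its derivatives over compact sets have moments of all
orders. In particular,
\[
X_T(s)=T^{d/4}X(Ts),\qquad G_T(s)=T^{d/4+1/2}G(Ts)
\]
have the same joint law as $X$ and $G$.

\subsection{Predicting the crossings}

Fix $K\ge2$, on which constants may depend, and let $T$ be large. The white noise
is not adapted to $(\cF_t)$, so we work instead with the forecast made at time
$T/2$,
\[
V(t)=P_{t-T/2}*U(T/2),\qquad t\ge T/2 .
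\]
It satisfies $\partial_tV=\Delta V$. By~\eqref{duh} and~\eqref{Ih} we have
$\|U_x(t)-V_x(t)\|_q\le Ce^{-\gl T/8}$. Inserting this in~\eqref{diff} gives
\begin{equation}\label{UV}
\Bigl\|\sup_{T/2\le t\le KT}|U_x(t)-V_x(t)|\Bigr\|_q\le CTe^{-\gl T/8}.
\end{equation}
Let $\rho$ be the infimum of the times $t\ge T/2$ at which
$|U_x(t)-V_x(t)|>T^{-d-4}$ at the origin or one of its neighbours. This is a
stopping time, and
\begin{equation}\label{rho}
\Pr(\rho\le KT)\le e^{-cT}.
\end{equation}

For $s\in[1,K]$ define the $\cF_{T/2}$-measurable functions
\[
f(s)=\frac{T^{d/4}}\sigma V_0(Ts),\qquad
h(s)=\frac{T^{d/4+1/2}}{2\sigma}\sum_{y\sim0}|V_y(Ts)-V_0(Ts)| .
\]
Note that $f^{(j)}(s)=\sigma^{-1}T^{d/4+j}\Delta^jV_0(Ts)$. Let $B$ be the
supremum of $|f'|+|f''|+h$ plus the Lipschitz constant of $h$. We apply
Theorem~\ref{Tmain} for $k\le4$, together with~\eqref{UV} and Taylor's formula for
$u$. This gives
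\begin{equation}\label{fX}
\E\sup_{[1,K]}\bigl(|f-X_T|+|f'-X_T'|+|h-G_T|\bigr)\le CT^{-\delta},\qquad
\E B\le C .
\end{equation}
For $T^{-\delta/2}\le\eta\le1$, let $\cG_\eta\in\cF_{T/2}$ be the event that
\[
B\le1/\eta,\qquad|f(1)|\ge\eta,\qquad|f(K)|\ge\eta,\qquad
|f|+|f'|\ge\eta\ \text{ on }[1,K].
\]

\begin{lemma}\label{Lgood}
We have $\Pr(\cG_\eta^c)\le C\eta^{1/2}$. Also, almost surely all zeros of $X$ are
simple.
\end{lemma}

\begin{proof}
Outside an event of probability $O(\eta)$, we have $B\le1/\eta$, the supremum
in~\eqref{fX} is at most $\eta$, and $|X_T|\ge2\eta$ at $1$ and at $K$. It remains
to bound the probability that $|X|+|X'|\le2\eta$ somewhere in $[1,K]$. Outside an
event of probability $O(\eta^{1/2})$ we have $|X'|+|X''|\le\eta^{-1/2}$ on $[1,K]$.
Any such point then lies in an interval of length $\eta^{3/2}$ on which
$|X|+|X'|\le3\eta$. The pair $(X(s),X'(s))$ has a bounded density, so the set on
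which this holds has expected length $O(\eta^2)$. Markov's inequality gives the
first claim. Letting $\eta\to0$ in the bound for $X$, and using scaling, gives the
second.
\end{proof}

Suppose that $\cG_\eta$ occurs. The zeros of $f$ are then at distance at least
$\eta^2$ from each other and from the endpoints, so there are $O(\eta^{-2})$ of
them. If $f(s_0)=0$, we call $\tau=Ts_0$ a \emph{crossing time} and
$[\tau-1,\tau+1]$ its \emph{window}. The windows are disjoint and lie in $[T,KT]$.

Since $|f'|\ge\eta/2$ wherever $|f|\le\eta/2$, a point with $|f|<\eta/(2T)$ is at
distance less than $1/T$ from a zero. Thus $|V_0(t)|\ge c\eta T^{-d/4-1}$ for all
$t\in[T,KT]$ that are not interior to a window. Consequently,
\begin{equation}\label{outside}
\text{for such $t<\rho$,\quad $Z_0(t)$ has the sign of $V_0(t)$ and $|Z_0(t)|>T^2$.}
\end{equation}

\subsection{A single crossing}

We continue to work on $\cG_\eta$. Let $\tau=Ts_0$ be the $i$th crossing time, for
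some fixed $i$. It is $\cF_{T/2}$-measurable, so $\tau\pm1$ are stopping times.
Define
\[
\beta=\frac{|f'(s_0)|}{2\sqrt T\,h(s_0)}
=\frac{|\Delta V_0(\tau)|}{\sum_{y\sim0}|V_y(\tau)-V_0(\tau)|},\qquad
\beta_\pm=\beta\bigl(1\pm T^{-1/4}\bigr),\qquad
r_\pm=\frac{1-\beta_\pm}{1+\beta_\pm}.
\]
The two expressions for $\beta$ show that
\begin{equation}\label{beta}
\eta^2/(2\sqrt T)\le\beta\le1 .
\end{equation}
If $f'(s_0)>0$, let $J$ be the number of passages of $Z_0$ from $1$ to $-1$ within
the window. If $f'(s_0)<0$, count passages from $-1$ to $1$ instead. When
$\rho>\tau+1$, the origin changes colour exactly $2J+1$ times in the window,
by~\eqref{outside}.

\begin{lemma}\label{Lcross}
Let $\eps=\Pr(\rho\le\tau+1\mid\cF_{\tau-1})$. For large $T$ and all $j\ge1$,
\begin{align}
\Pr(J\ge j,\ \rho>\tau+1\mid\cF_{\tau-1})&\le r_-^{2j},\label{Jup}\\
\Pr(J\ge j\mid\cF_{\tau-1})&\ge r_+^{2j}-j\bigl(e^{-T}+2\eps\bigr)
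\qquad\text{if }\beta\le1/2 .\label{Jlow}
\end{align}
\end{lemma}

\begin{proof}
By symmetry we may assume $f'(s_0)>0$. The process $Y=Z_0$ jumps by $\pm1$ at
rates $(a\pm b)/2$, where
\[
a=\sum_{y\sim0}|Z_y|,\qquad b=\sum_{y\sim0}Z_y=\Delta Z_0+2dY .
\]
Put $a_0=\sum_{y\sim0}|Z_y-Y|$, so that $|a-a_0|\le2d|Y|$. At times $t<\rho$ in the
window,
\[
\Delta Z_0=\frac{\sigma e^{\gl t}}{T^{d/4+1}}
\Bigl(f'(s_0)+O\Bigl(\frac1{\eta T}\Bigr)\Bigr),\qquad
a_0=\frac{2\sigma e^{\gl t}}{T^{d/4+1/2}}
\Bigl(h(s_0)+O\Bigl(\frac1{\eta T}\Bigr)\Bigr).
\]
Here $f'(s_0)\ge\eta$, and $h(s_0)\ge\eta/(2\sqrt T)$ since $\beta\le1$. Hence both
quantities are exponentially large in $T$, and their ratio is
$\beta(1+o(T^{-1/4}))$. It follows that at these times
\begin{equation}\label{bias}
b\ge\beta_-a\quad\text{if }Y\ge0,\qquad
b\le\beta_+a\quad\text{if }0\le Y\le T^2 .
\end{equation}
For the first inequality we used
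$b\ge\beta_-a_0+2dY\ge\beta_-(a_0+2dY)$.

For $0<r<1$, the drift of $r^{Y+1}$ is
\[
\tfrac12(1-r)\,r^Y\bigl[(1-r)a-(1+r)b\bigr].
\]
Let $\rho'=\min(\rho,\tau+1)$. By~\eqref{bias}, on $[\tau-1,\rho')$ the drift of
$r_-^{Y+1}$ is non-positive while $Y\ge0$. If $\beta\le1/2$, then the drift of
$r_+^{Y+1}$ is non-negative there while $0\le Y\le T^2$.

Let $R_0=\tau-1$. For $j\ge1$, let $S_j$ be the first visit of $Y$ to $1$ after
$R_{j-1}$, and let $R_j$ be its first visit to $-1$ after $S_j$. Put $p_0=1$ and
$p_j=\Pr(R_j<\rho'\mid\cF_{\tau-1})$. On $\{S_{j+1}<\rho'\}$, apply optional
stopping to $r_-^{Y+1}$ between $S_{j+1}$ and $\min(R_{j+1},\rho')$. This gives
$p_{j+1}\le r_-^2p_j$, which proves~\eqref{Jup}.

For the lower bound, \eqref{outside} shows that $Y(\tau-1)<0$ and $Y(\tau+1)>T^2$
when $\rho>\tau+1$. Hence $\Pr(S_{j+1}<\rho'\mid\cF_{\tau-1})\ge p_j-\eps$. On
this event, run $r_+^{Y+1}$ from $S_{j+1}$ until $Y$ hits $-1$ or
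$\lfloor T^2\rfloor$, or until time $\rho'$ if that comes first. Its initial value
is $r_+^2$, and its final value is at most
\[
\ind\{R_{j+1}<\rho'\}+r_+^{T^2}+\ind\{\rho\le\tau+1\}.
\]
By~\eqref{beta}, $r_+^{T^2}\le e^{-2\beta T^2}\le e^{-T}$. Thus
$p_{j+1}\ge r_+^2p_j-e^{-T}-2\eps$, and~\eqref{Jlow} follows by induction.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{Tchanges}(i)]
Take $K=2$, $T=2^j$ and $\eta=T^{-\delta/2}$. We use the Borel--Cantelli lemma
with \eqref{rho}, \eqref{fX} and Lemma~\ref{Lgood}. Almost surely, for all large
$j$, the event $\cG_\eta$ occurs, $\rho>2T$, and the supremum in~\eqref{fX} is at
most $\eta/2$. Then no convex combination of $f$ and $X_T$ has a double zero, or a
zero at an endpoint. So $f$ and $X_T$ have equally many zeros in $[1,2]$.

Within distance $2$ of a crossing time we have
$|\partial_tV_0|\ge c\eta T^{-d/4-1}$, which is much larger than $T^{-d-4}$. Hence
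$U_0$ is strictly monotone along the integers there. With~\eqref{outside}, this
shows that each crossing time contributes exactly one to $N^*$. Therefore
$N^*(2^j)$ differs by a bounded amount from the number of zeros of $\widetilde X$
in $[0,j\log2]$.

The correlation $\sech(r/2)^{d/2}$ tends to $0$, so $\widetilde X$ is ergodic. Its
second derivative at $0$ is $-d/8$, so by Rice's formula~\cite{AW} the zeros have
intensity $\pi^{-1}\sqrt{d/8}$. The ergodic theorem and the monotonicity of $N^*$
complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tchanges}(ii)]
We first treat the limit variable. The processes $X$ and $G$ are independent, as
they are determined by the even and the odd part of $W$ respectively. The field
$u(s,\cdot)$ has correlation $e^{-|x|^2/(8s)}$, so
$\|\partial_iu(s,0)\|_2=\|X(s)\|_2/(2\sqrt s)$. The weighted Rice
formula~\cite[Chapter~6]{AW} gives
\[
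\E\cN=\int_0^1\frac{\E G(s)}{\sqrt{2\pi}\,\|X(s)\|_2}\dd s
=\int_0^1\frac{d}{2\pi\sqrt s}\dd s=\frac d\pi .
\]
Also $\cN>0$, since the zeros of $X$ accumulate at $0$. Let $\cN_K$ be the part of
the sum with $s\ge1/K$, so that $\cN_K\uparrow\cN$.

\smallskip
\emph{Recent changes.} Fix $K$, and take $T=t/K$ and $\eta=T^{-\delta/2}$. With
probability tending to one, $\cG_\eta$ occurs and $\rho>KT$. Let
$\tau_i=Ts_i$, $i\le n$, be the crossing times, with corresponding quantities
$\beta_i$ and $J_i$. The zeros of $X$ are simple and almost surely avoid $1$ and
$K$. So by~\eqref{fX}, the finite sequence $(h(s_i)/|f'(s_i)|)_{i\le n}$ converges
in law to the sequence of values of $G/|X'|$ at the zeros of $X$ in $[1,K]$. These
values are positive, and hence $\max_i\beta_i\to0$ in probability.

Given $x>0$, apply Lemma~\ref{Lcross} with $j=\lceil x/(4\beta_i)\rceil$. This is
$O(T)$ by~\eqref{beta}, so the error terms tend to $0$ in mean, by~\eqref{rho}.
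Both $r_-^{2j}$ and $r_+^{2j}$ tend to $e^{-x}$. Thus, on $\cG_\eta\cap\{i\le n\}$,
\[
\Pr(4\beta_iJ_i\ge x\mid\cF_{\tau_i-1})\to e^{-x}\qquad\text{in probability.}
\]
The windows are disjoint, so $J_1,\dots,J_{i-1}$ are
$\cF_{\tau_i-1}$-measurable. By successive conditioning, given $\cF_{T/2}$ the
variables $4\beta_iJ_i$ are asymptotically independent and exponential with mean
one. With probability tending to one,
\[
\frac{N(KT)-N(T)}{\sqrt T}=\sum_{i\le n}\frac{2J_i+1}{\sqrt T}
=\sum_{i\le n}4\beta_iJ_i\,\frac{h(s_i)}{|f'(s_i)|}+\frac n{\sqrt T}.
\]
After rescaling time by $K$, we conclude that $(N(t)-N(t/K))/\sqrt t$ converges in
law to $\cN_K$.

\smallskip
\emph{Early changes.} Now use the previous subsections with $K=2$ and any
$\eta\in[T^{-\delta/2},1]$. By~\eqref{beta},
$\sum_{j\ge1}r_-^{2j}\le1/(4\beta_-)\le C\eta^{-2}\sqrt T$. There are
$O(\eta^{-2})$ windows, so~\eqref{Jup} gives
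\[
\E\bigl[N(2T)-N(T);\ \cG_\eta,\ \rho>2T\bigr]\le C\eta^{-4}\sqrt T .
\]
By Markov's inequality, Lemma~\ref{Lgood} and~\eqref{rho},
\[
\Pr\bigl(N(2T)-N(T)>\eta^{-5}\sqrt T\bigr)\le C\eta^{1/2}.
\]
Fix large $j_0$ and $T_0$. Apply this with $T=2^{-j}t$ and
$\eta=\max(2^{-j/20},T^{-\delta/2})$, for all $j>j_0$ such that $T\ge T_0$. Since
$\eta^{-5}\sqrt T\le2^{-j/4}\sqrt t$, summing over $j$ yields
\[
\Pr\bigl(N(2^{-j_0}t)>N(2T_0)+C2^{-j_0/4}\sqrt t\bigr)
\le C\bigl(2^{-j_0/40}+T_0^{-\delta/4}\bigr).
\]
As $N(2T_0)$ is finite, we get
$\lim_{K\to\infty}\limsup_{t\to\infty}\Pr(N(t/K)>x\sqrt t)=0$ for every $x>0$.
Together with the previous step and $\cN_K\uparrow\cN$, this proves the theorem.
\end{proof}

\section{Persistence and monochromatic intervals}\label{Sgeom}

Neither the persistence exponent nor the density of interfaces follows from weak
convergence. For the first we need all moments in Theorem~\ref{Tmain}, and for the
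second we need differences of high order. The use of a strong approximation to
transfer a persistence exponent goes back to Dembo, Poonen, Shao and
Zeitouni~\cite{DPSZ}.

\begin{proof}[Proof of Theorem~\ref{Tgeom}(i)]
Let $A(s,t)$ be the increasing event that the origin is red throughout $[s,t]$.
Fix $\gamma\in(0,1)$. Apply Theorem~\ref{Tmain} and Markov's inequality on dyadic
time intervals. Outside an event whose probability decays faster than any power of
$t$,
\[
\Bigl|\frac{U_0(s)}{\sigma\|X(s)\|_2}-\widetilde X(\log s)\Bigr|
\le t^{-\gamma\delta/2}\qquad\text{for all }s\in[t^\gamma,t].
\]
Hence~\eqref{DM} gives $\Pr(A(t^\gamma,t))=t^{-(1-\gamma)\theta_d+o(1)}$. Letting
$\gamma\to0$ proves the upper bound.

By Theorem~\ref{Tmain}, the lower limit of $\Pr(A(T,2T))$ is at least the positive
probability that $\widetilde X>0$ on $[0,\log2]$. So $\Pr(A(T,2T))\ge c$ for all
$T\ge T_0$, say. We claim that also $\Pr(A(0,T_0))>0$. Let $H$ be the finite set
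of sites that can send a ball to the origin. For large $m$, it has positive
probability that $\zeta_0=1$ and $Z_y\ge-m$ on $[0,T_0]$ for all $y\in H$. It also
has positive probability that no clock $(y,n)$ with $y\in H$ and $-m\le n\le-1$
rings by time $T_0$. Both events are increasing, and together they imply
$A(0,T_0)$. The claim follows from~\eqref{fkg}.

Cover $[T_0,t^\gamma]$ by $O(\gamma\log t)$ intervals of the form $[T,2T]$. Another
use of~\eqref{fkg} gives $\Pr(A(0,t))\ge ct^{-C\gamma}\Pr(A(t^\gamma,t))$, where
$C$ does not depend on $\gamma$. Letting $\gamma\to0$ proves the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tgeom}(ii)]
The process $Y(x)=t^{1/4}u(t,x\sqrt t)$ is stationary with correlation
$e^{-x^2/(4\Gamma)}$, and its law does not depend on $t$. It has a positive
spectral density, so $(Y(x),\dots,Y^{(k)}(x))$ has a bounded density for every
$k$. Its zeros are simple, as in Lemma~\ref{Lgood}. Let $\nabla$ be the forward
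difference. By Theorem~\ref{Tmain} and Taylor's formula, for fixed $j$ and $K$,
\begin{equation}\label{Cj}
\Bigl\|\max_{|x|\le K\sqrt t}\,
\bigl|\sigma^{-1}t^{1/4+j/2}\nabla^jU_x(t)-Y^{(j)}(x/\sqrt t)\bigr|\Bigr\|_q
\le Ct^{-\delta}.
\end{equation}
Use this for $j=0,1$. With high probability, $Z(t)$ has the sign of $Y$ outside
small neighbourhoods of the zeros, and is strictly monotone inside each of them.
Each zero thus accounts for exactly one interface, and there are no others. This
proves the convergence in law.

Let $n_t$ be the number of interfaces in $[0,\sqrt t)$. By Rice's formula, its
limit in law has mean $1/(\pi\sqrt{2\Gamma})$. By translation invariance it
therefore suffices to show that $\E n_t^2$ is bounded. Fix $k\ge1+4/\delta$. For an
integer $M\le t^{\delta/2}$, cut $[0,\sqrt t)$ into $M$ equal intervals. If
$n_t>(k+1)M$, then one of them contains $k+2$ interfaces, at which the sign of
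$Z(t)$ alternates. Taking a difference loses at most one alternation, so each of
$\nabla^jZ(t)$, $0\le j\le k$, takes both signs in that interval.

Outside an event of probability $O(M^{-k})$, the errors in~\eqref{Cj} are at most
$1/M$ for $j\le k$, and $|Y^{(j)}|\le\sqrt M$ on $[0,1]$ for $j\le k+1$. In that
case $Y,\dots,Y^{(k)}$ all have modulus at most $2/\sqrt M$ at the rescaled left
endpoint of the interval. A union bound over the $M$ intervals gives
\[
\Pr\bigl(n_t>(k+1)M\bigr)\le CM^{-(k-1)/2},\qquad M\le t^{\delta/2}.
\]
For the largest $M$ this is $O(1/t)$. Since $n_t\le\sqrt t+1$, the second moment is
bounded.
\end{proof}

\section{The fate of the minority}\label{Sminor}

The upper bound in Theorem~\ref{Tminor} rests on an exponential supermartingale.

\begin{lemma}\label{Lexp}
There are $c,C>0$ such that for every deterministic $\zeta$ with $|\zeta_x|\le1$,
every $t\ge1$ and every $0<\gth\le ct^{d/2}$,
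\[
\E e^{-\gth U_0(t)}\le\exp\bigl(-\gth(P_t*\zeta)(0)+C\gth^2t^{-d/2}\bigr).
\]
\end{lemma}

\begin{proof}
By Fatou's lemma we may assume that $\zeta$ is finite. Let
$\cA f(y)=\sum_x\mu(x)f(y+x)$ and $m_r(y)=e^{\gl r}P_r(-y)$, so that
$\partial_rm_r=\cA m_r\ge0$. For $0\le s\le t$ put
\begin{gather*}
\gamma(s)=C_1\gth e^{-\gl s}(1+t-s)^{-d/2},\qquad
\kappa(s)=\int_s^t\gamma(r)\dd r,\\
\alpha_s=\gth e^{-\gl t}m_{t-s},\qquad
\omega_s=\gth e^{-\gl t}m_{t-s+\kappa(s)} .
\end{gather*}
Then $0\le\alpha_s\le\omega_s$. Let $R=\max\|\gf\|$. By~\eqref{kernel} we can fix
$C_1$ so that $R\sup_y\omega_s(y)\le\gamma(s)$ whenever $\kappa(s)\le1$. Since
$1+t\le(1+s)(1+t-s)$, both $\gamma(s)$ and $\kappa(0)$ are at most
$C\gth t^{-d/2}$. We choose $c$ so that this is at most $1$. Consider
\[
\Xi(s)=\sum_y\bigl[-\alpha_s(y)Z_y(s)+(\omega_s-\alpha_s)(y)\,|Z_y(s)|\bigr].
\]

Take a ball of sign $\eps=\pm1$ at $y$. If it nucleates, then $\Xi$ increases by at
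most
\[
J=\sum_x\gf(x)\,(-\eps\alpha_s+\omega_s-\alpha_s)(y+x),\qquad\text{where}\quad
|J|\le\sum_x\gf(x)\,\omega_s(y+x)\le\gamma(s)\le1 .
\]
Using $e^J-1\le J+J^2$ and averaging over $\gf$, we get
\[
\E[e^J-1]\le\bigl(-(1+\eps)\cA\alpha_s+(1+\gamma(s))\cA\omega_s\bigr)(y).
\]
Between nucleations, the same ball contributes
$\partial_s(\omega_s-(1+\eps)\alpha_s)(y)$ to $\Xi'(s)$. This is exactly minus the
right-hand side above. Hence $e^{\Xi}$ is a non-negative local supermartingale, and
$\E e^{\Xi(t)}\le e^{\Xi(0)}$. Finally, $\Xi(t)=-\gth U_0(t)$ and
$\Xi(0)\le-\gth(P_t*\zeta)(0)+\gth(e^{\gl\kappa(0)}-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tminor}]
Average Lemma~\ref{Lexp} over $\zeta$, using Hoeffding's lemma and~\eqref{kernel}.
This gives
\[
\Pr(Z_0(t)\le0)\le\exp\bigl(-\gth(2p-1)+C\gth^2t^{-d/2}\bigr).
\]
The choice $\gth=c'(2p-1)t^{d/2}$, with $c'$ small, proves the upper bound.

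By Chebyshev's inequality there is a box $H$ with $|H|\le Ct^{d/2}$ and
$\sum_{y\in H}P_t(-y)\ge3/4$. With probability $(1-p)^{|H|}$ all of $H$ starts
blue, and then $\E[U_0(t)\mid\zeta]\le-1/2$ by~\eqref{duh}. By~\eqref{first},
\eqref{iso} and~\eqref{kernel} we have $\Var(U_0(t)\mid\zeta)\le Ct^{-d/2}$. Hence
$\Pr(Z_0(t)<0)\ge\frac12(1-p)^{|H|}$ for large $t$.
\end{proof}

\section{Starting from finitely many balls}\label{Sfinite}

Let $\Phi$ be bounded and centred, and let $\zeta\ne0$ be finite. Every open
half-space through the origin meets the support of $\mu$. So $\Lambda$ is
superlinear on $\R^d$, with positive definite Hessian, and $\nabla\Lambda$ is an
analytic diffeomorphism of $\R^d$. Denote its inverse by $\gth(\cdot)$. Then
$\gth(0)=0$, and $y\in\cS$ if and only if $\gth=\gth(y)$ satisfies
$\gth\cdot\nabla\Lambda(\gth)<\Lambda(\gth)$.

By~\eqref{sde}, for each $z\in\mathbb C^d$ the process
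\[
M_t(z)=e^{-t\Lambda(z)}\sum_xe^{z\cdot x}Z_x(t)
\]
is a martingale. Let $1<\alpha\le2$ and $\gth=\Re z$. By the
Burkholder--Davis--Gundy inequality, the $\alpha$th moment of its maximal increment
is bounded by a constant times the expected sum of the $\alpha$th powers of its
jumps. With~\eqref{first} this gives, for $\gth$ in a bounded set,
\begin{equation}\label{bdg}
\E\sup_{s\le r\le t}|M_r(z)-M_s(z)|^\alpha
\le C\sum_y|\zeta_y|e^{\alpha\gth\cdot y}
\int_s^te^{r(\Lambda(\alpha\gth)-\alpha\Re\Lambda(z))}\dd r .
\end{equation}
Taking $z=0$ shows that $M_\infty(0)=\lim_tM_t(0)$ exists. We first prove that the
two colours cannot cancel exactly. The corresponding fact on finite graphs is a key
step in~\cite{AGJM}.

\begin{lemma}\label{Lnonzero}
Almost surely $M_\infty(0)\ne0$.
\end{lemma}

\begin{proof}
Let $n_t=\|Z(t)\|$. A ball survives its own nucleation, so $n_t\ge1$ for all $t$.
By the Markov property and L\'evy's zero--one law, it suffices to show that
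$\Pr(M_\infty(0)\ne0)\ge c$, with $c$ independent of $\zeta$.

A nucleation lowers $n_t$ by at most $\|\gf\|$, so $\E n_t\ge n_0e^{-\gl t}$. Also,
$Z$ lies between the one-colour processes started from the blue and from the red
balls of $\zeta$. Hence $\|n_t\|_2\le Cn_0e^{\gl t}$, by~\eqref{family}. Put
$I=M_\infty(0)-M_0(0)=I_\infty(\|\gf\|)$. Then~\eqref{iso} gives $\E I^2\ge cn_0$,
and~\eqref{kun} gives $\E I^4\le Cn_0^2$. By the Cauchy--Schwarz inequality,
\[
\Pr(M_\infty(0)\ne0)\ge\frac{(\E M_\infty(0)^2)^2}{\E M_\infty(0)^4}
\ge\frac{(M_0(0)^2+cn_0)^2}{8M_0(0)^4+Cn_0^2}\ge c' .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tfinite}]
(i) We adapt the argument of Biggins~\cite{Big} to signed configurations. By
compactness it suffices to work near one point $y_0\in\cS$. Let
$\gth_0=\gth(y_0)$. The function $\Lambda(\alpha\gth_0)-\alpha\Lambda(\gth_0)$
vanishes at $\alpha=1$, with negative derivative. So there are $\alpha\in(1,2]$ and
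$\eps,\kappa>0$ such that
\[
\Lambda(\alpha\Re z)-\alpha\Re\Lambda(z)\le-\kappa
\qquad\text{for }z\in\mathbb C^d\text{ with }|z-\gth_0|\le4\eps .
\]
The function $|M_t(z)-M_n(z)|^\alpha$ is subharmonic in $z$. Its maximum over the
ball of radius $3\eps$ is therefore at most a constant times its integral over the
ball of radius $4\eps$. By~\eqref{bdg},
\[
\E\sup_{t\ge n}\ \sup_{|z-\gth_0|\le3\eps}|M_t(z)-M_n(z)|^\alpha\le Ce^{-\kappa n}.
\]
So $M_t$ almost surely converges uniformly on the smaller ball, and the limit
$M_\infty$ is analytic in its interior. Define $F(y)=M_\infty(\gth(y))$. Then
$F(0)\ne0$ by Lemma~\ref{Lnonzero}.

Let $n$ be an integer and $t\in[n,n+1]$, and let $x$ be a site such that
$\gth=\gth(x/n)$ satisfies $|\gth-\gth_0|\le\eps$. Put
$\chi_t(w)=e^{t(\Lambda(\gth+iw)-\Lambda(\gth))}$. Fourier inversion gives
\[
e^{\gth\cdot x-t\Lambda(\gth)}Z_x(t)
=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}e^{-iw\cdot x}\chi_t(w)\,M_t(\gth+iw)\dd w .
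\]
The same formula holds with $e^{\gl t}P_t(x)$ in place of $Z_x(t)$ and $1$ in place
of $M_t$. In that case it is the probability that the walk with jump rates
$\mu(y)e^{\gth\cdot y}$ is at $x$ at time $t$. This walk has mean $x+O(1)$, so the
probability is at least $ct^{-d/2}$, by the local limit theorem. Consequently,
\[
\biggl|\frac{Z_x(t)}{e^{\gl t}P_t(x)}-F(x/n)\biggr|
\le Ct^{d/2}\int_{[-\pi,\pi]^d}|\chi_t(w)|\,
\bigl|M_t(\gth+iw)-M_\infty(\gth)\bigr|\dd w .
\]

We have $|\chi_t(w)|\le e^{-ct|w|^2}$. For $|w|\le\eps$ the second factor is almost
surely $O(|w|)+o(1)$, uniformly in $x$, so this range contributes $o(1)$. For
$|w|>\eps$, \eqref{bdg} with $s=0$ gives
\[
\E\sup_{n\le t\le n+1}|\chi_t(w)M_t(\gth+iw)|^\alpha
\le Cn\bigl(e^{-cn}+e^{n(\Lambda(\alpha\gth)-\alpha\Lambda(\gth))}\bigr)
\le Ce^{-c'n}.
\]
There are $O(n^d)$ sites $x$ to consider. By Markov's inequality and the
Borel--Cantelli lemma, this range too contributes $o(1)$, almost surely and
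uniformly in $x$. Since $F(x/n)-F(x/t)\to0$ uniformly, part~(i) follows.

(ii) Fix $\gf\ne0$ in the support of $\Phi$, and a large integer $m$. Neither of the
two balls can send offspring to the site of the other. So with positive probability
the first $2m$ nucleations consist of $m$ by each of them, all with offspring
$\gf$. Restart the process from the resulting configuration. It has $O(m)$ balls in
a fixed finite set, and
\[
M_0(\gth)=\Bigl(1+m\sum_x\gf(x)e^{\gth\cdot x}\Bigr)
\bigl(e^{\gth\cdot x_1}-e^{\gth\cdot x_2}\bigr).
\]
Take $\gth=\pm\eps(x_1-x_2)$, with $\eps$ so small that $\gth\in\gth(\cS)$ and
$\Lambda(2\gth)<2\Lambda(\gth)$. The two values of $M_0(\gth)$ have opposite signs
and are of order $m$. By~\eqref{bdg}, $\E|M_\infty(\gth)-M_0(\gth)|^2=O(m)$. Thus,
for large $m$, the two limits have opposite signs with probability at least $1/2$.
Restarting only multiplies $M_\infty(\gth)$ by a positive number, so part~(ii)
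follows.
\end{proof}

\section{Open problems and further directions}\label{Sopen}

We end with some questions that our arguments leave unanswered.

\begin{enumerate}
\item Is $\E N(t)\sim(d/\pi)\sqrt t$? Theorem~\ref{Tchanges} and Fatou's lemma give
the lower bound. The upper bound seems to require an estimate of $\Pr(Z_0(t)=0)$ at
its natural order $t^{d/4}e^{-\gl t}$.

\item Does $t^{-d/2}\log\Pr(Z_0(t)<0)$ converge for $1/2<p<1$? If so, how does the
limit depend on the branching rule?

\item Theorem~\ref{Tfinite} concerns the interior of the asymptotic shape. How does
the zero set of $F$ behave near the boundary of $\cS$? Can both colours survive when
$F$ has constant sign?

\item With three or more colours, or with different branching rules for red and
blue, the drift of the process is no longer linear. These are Problems~6 and~7
of~\cite{AGJ}. In particular, with three colours, does the most common one take
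over even when its initial density is below one half?
\end{enumerate}

\end{document}
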